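\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Sym}{S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Sph{\mathbb{S}}
\def\calB{\mathcal{B}}
\def\calK{\mathcal{K}}
\def\calL{\mathcal{L}}
\def\calQ{\mathcal{Q}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calX{\mathcal{X}}
\def\hB{\widehat{\mathcal{B}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Not}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
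\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title{Large austere spaces of symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector space of real symmetric $n$-by-$n$ matrices is austere when each of its elements has a spectrum that is symmetric about $0$. Such spaces arise from the austere submanifolds of Harvey and Lawson, and Bryant classified the maximal ones for $n\leq 4$. We prove that the greatest dimension of an austere space is $p(p+1)$, where $p=\lfloor n/2\rfloor$. For every $n$, we also classify the austere spaces of dimension at least $\frac{(n-1)^2}{4}+2$: each one lies in an explicit space, attached either to a complex structure or to an orthogonal splitting. This threshold is the best possible when $n\geq 5$ is odd.
\end{abstract}

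\section{Introduction}

\subsection{The problem}

Let $V$ be a Euclidean space of dimension $n$, and set $p:=\lfloor n/2\rfloor$. We write $\Sym(V)$ for the space of selfadjoint operators on $V$. For a subspace $U$ of $V$, we write $\pi_U$ for the orthogonal projection onto $U$ and $\Sph(U)$ for the unit sphere of $U$, and we identify $\Sym(U)$ with the space of elements of $\Sym(V)$ that vanish on $U^\bot$. The operator $z\mapsto \ip{w}{z}v$ is denoted by $v\otimes w$. Complex structures are always orthogonal.

\begin{Def}
An operator $A\in\Sym(V)$ is \textbf{austere} when $A$ and $-A$ have the same eigenvalues with the same multiplicities, that is, when $\tr(A^{2j+1})=0$ for all $j\geq 0$. A linear subspace of $\Sym(V)$ is austere when all its elements are.
\end{Def}

\begin{Not}
The greatest dimension of an austere subspace of $\Sym(V)$ is denoted by $a(n)$. We also set
$$\theta_n:=\frac{(n-1)^2}{4}+2 .$$
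\end{Not}

The notion comes from calibrated geometry. Harvey and Lawson \cite{HL} proved that the conormal bundle of a submanifold of Euclidean space is special Lagrangian, for a suitable phase, exactly when the shape operators at each point form an austere space. They called such submanifolds austere. Bryant \cite{Bryant} divided their study into an algebraic problem, the classification of the maximal austere spaces, and a differential one, the description of the submanifolds of each algebraic type.

Bryant solved the algebraic problem for $n\leq 4$. For $n=4$ he found, up to orthogonal conjugation, one maximal space of dimension $6$, one of dimension $5$, and a continuous family of spaces of dimension $3$. His list is the starting point of the work of Ionel and Ivey \cite{II} on austere $4$-folds. More recently, Ge and Zhou \cite{GZ} obtained an upper estimate for the dimension of austere spaces from their study of the set of austere matrices. As far as we know, the value of $a(n)$ for general $n$ has not been determined, and no classification of the large austere spaces has been given for any $n\geq 5$.

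The following examples are classical; see \cite{Bryant}.

\begin{Def}
Let $J$ be a complex structure on a $2p$-dimensional subspace $V'$ of $V$. We denote by $\calK(J)$ the space of elements of $\Sym(V')$ that anticommute with $J$.

Let $V=V_+\oplus V_-$ be an orthogonal splitting, and set $n_\pm:=\dim V_\pm$ and $\sigma:=\pi_{V_+}-\pi_{V_-}$. We denote by $\calB(V_+,V_-)$ the space of elements of $\Sym(V)$ that anticommute with $\sigma$, and by $\hB(V_+,V_-)$ the space of trace zero elements of $\calB(V_+,V_-)+\R\sigma$.

The spaces $\calK(J)$ and $\hB(V_+,V_-)$ are called \textbf{standard}.
\end{Def}

The space $\calK(J)$ is austere. Its quadratic forms are the real parts of the complex quadratic forms on $(V',J)$, so its dimension is $p(p+1)$. The elements of $\hB(V_+,V_-)$ read
$$\begin{bmatrix}\mu I & Y\\ Y^T & -\mu I\end{bmatrix},\qquad\text{with $\mu=0$ if $n_+\neq n_-$,}$$
and the singular value decomposition of $Y$ shows that they are austere. This space has dimension $n_+n_-$ if $n_+\neq n_-$, and $p^2+1$ if $n_+=n_-\geq 1$. In particular, no standard space has dimension greater than $p(p+1)$.

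\subsection{Main results}

\begin{theo}\label{theo:dim}
For every $n$, one has $a(n)=p(p+1)$.
\end{theo}

For even $n$ this is elementary (Corollary \ref{cor:crude}). For odd $n$ the elementary argument only gives $p^2+2p$, and we obtain the exact value together with our main result:

\begin{theo}\label{theo:main}
Every austere subspace of $\Sym(V)$ of dimension at least $\theta_n$ is included in a standard space.
\end{theo}

This solves Bryant's algebraic problem, for all $n$, in the dimensions from $\theta_n$ upwards:

\begin{cor}\label{cor:max}
Let $n\geq 4$. The maximal austere subspaces of $\Sym(V)$ of dimension at least $\theta_n$ are the spaces $\calK(J)$, and the spaces $\hB(V_+,V_-)$ for which $n_+=n_-$ or $(n_+-n_-)^2\leq 2n-9$.

The austere subspaces of dimension $a(n)$ are the spaces $\calK(J)$ and, when $n$ is odd, the spaces $\calB(V_+,V_-)$ with $\{n_+,n_-\}=\{p,p+1\}$.
\end{cor}

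For every odd $n\geq 5$, there is an austere space of dimension $\theta_n-1$ that lies in no standard space. For even $n$ we do not know the optimal threshold; see Remark \ref{rem:sharp}.

Finally, recall that the first normal space of a submanifold is the span of the values of its second fundamental form.

\begin{theo}\label{theo:geom}
The first normal spaces of an $n$-dimensional austere submanifold of Euclidean space have dimension at most $p(p+1)$, and this bound is attained for every $n$. If $n\geq 4$ is even and equality holds at every point, then the induced metric is locally K\"ahler.
\end{theo}

\subsection{Strategy and plan}

We adapt the method that de Seguins Pazzis \cite{dSPtri} used for spaces of triangularizable matrices, part of which originates in \cite{dSPfew}. In that method, a vector is adapted when the space contains no trace zero operator with range the line it spans. An adapted vector lets one lower the size of the matrices at a controlled cost in dimension. The operators that obstruct adaptedness are controlled by orthogonality for the trace form. The structure of the large spaces is then read from the dual operator space, which consists of the evaluation maps $\widehat x:B\mapsto Bx$.

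A nonzero austere operator has rank at least $2$, so we replace lines with planes, namely those spanned by two extreme eigenvectors. In Section \ref{sec:adapted}, we show that an adapted plane lowers $n$ by $2$ at a cost of at most $n-2=\theta_n-\theta_{n-2}$ dimensions. When the cost is higher, the space contains many operators of rank $2$, and trace orthogonality forces it to be standard.

In Section \ref{sec:dual}, we relate the rank of $\widehat x$ to the orthogonal complement of the space. We deduce that a large subspace of a standard space has as many eigenvectors as the standard space itself. In Section \ref{sec:ext}, this allows us to extend a standard structure from a subspace of codimension $1$ or $2$ to all of $V$. That step has the role which the Erasure Lemma has in \cite{dSPtri}. The induction is completed in Section \ref{sec:end}, and Theorem \ref{theo:geom} is proved in the appendix.

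Our spaces are too small for Atkinson's classification theorem \cite{Atkinson}, on which \cite{dSPtri} relies. From the theory of spaces of bounded rank we only need the rank $1$ case and the basic lemma of Flanders and Atkinson \cite{Flanders,Atkinson}.

\section{Adapted planes}\label{sec:adapted}

\subsection{Preliminary results}

Standard spaces will be recognized as follows.

\begin{lemma}\label{lem:recog}
Let $M\in\Sym(V)$ have trace zero.
\begin{enumerate}[(a)]
\item Let $J$ be a complex structure on $V$. If $\ip{Mx}{x}+\ip{MJx}{Jx}=0$ for all $x$ in a nonempty open subset of $\Sph(V)$, then $M\in\calK(J)$.
\item Let $V=V_+\oplus V_-$ be an orthogonal splitting. If $\ip{Mw_+}{w_+}+\ip{Mw_-}{w_-}=0$ for all $(w_+,w_-)$ in a nonempty open subset of $\Sph(V_+)\times\Sph(V_-)$, then $M\in\hB(V_+,V_-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A quadratic form that equals a constant $c$ on a nonempty open subset of the unit sphere is $c$ times the squared norm. In case (a), this gives $M+J^{-1}MJ=0$. In case (b), fixing each variable in turn shows that the two diagonal blocks of $M$ are opposite scalars.
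\end{proof}

\begin{lemma}\label{lem:mult}
Let $\calQ\neq\{0\}$ be an austere subspace of $\Sym(V)$. Let $m$ be the least multiplicity of the greatest eigenvalue among the nonzero elements of $\calQ$. Then
$$\dim\calQ\leq n-m+1+a(n-2m).$$
\end{lemma}

\begin{proof}
Take $A\in\calQ$ whose greatest eigenvalue $\lambda>0$ has multiplicity $m$. Let $E_\pm$ be its eigenspaces for $\pm\lambda$, and fix $x\in\Sph(E_+)$.

Let $B\in\calQ$. For small $t$, exactly $m$ eigenvalues of $A+tB$ lie near $\lambda$. By the minimality of $m$ they are all equal. Their common value $\lambda(t)$ is their mean, so it is analytic in $t$. For $v\in\Sph(E_+)$ we have $\lambda(t)\geq\lambda+t\ip{Bv}{v}$, and hence $\ip{Bv}{v}=\lambda'(0)$. The compression of $B$ to $E_+$ is therefore scalar, and $Bx$ is orthogonal to $E_+\cap x^\bot$. It follows that $\rk\widehat x\leq n-m+1$.

Assume now that $Bx=0$. Then $\lambda(t)=\lambda$, so both operators $\lambda\mp(A+tB)$ are positive semidefinite for small $t$ of either sign. For $v\in E_\pm$, this gives first $\ip{Bv}{v}=0$, then $(\lambda\mp(A+tB))v=0$, and finally $Bv=0$. Thus $\Ker\widehat x$ is an austere subspace of $\Sym((E_+\oplus E_-)^\bot)$, and the rank theorem concludes the proof.
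\end{proof}

\begin{Def}
An austere operator $A\neq 0$ is \textbf{regular} when its greatest eigenvalue $\lambda$ is simple. The \textbf{extreme plane} of $A$ is then $\Pi(A):=\Ker(A^2-\lambda^2)$.
\end{Def}

\begin{cor}\label{cor:crude}
One has $a(2p)=p^2+p$ and $a(2p+1)\leq p^2+2p$. Moreover, every austere subspace of $\Sym(V)$ of dimension at least $\theta_n-1$ contains a regular operator.
\end{cor}

\begin{proof}
The function $a$ is nondecreasing and $a(0)=a(1)=0$. Lemma \ref{lem:mult} gives $a(n)\leq n+a(n-2)$, whence the two upper bounds. The space $\calK(J)$ attains the first one.

If a nonzero austere space $\calQ$ has no regular element, then $m\geq 2$, so $n\geq 4$ and $\dim\calQ\leq n-1+a(n-4)$. This is at most $p^2-p+1$ if $n=2p$, and at most $p^2$ if $n=2p+1$. In both cases it is less than $\theta_n-1$.
\end{proof}

We will use the usual perturbation formulas \cite[Chapter II]{Kato}. A simple eigenvalue $\lambda$ of $A\in\Sym(V)$ and an associated unit eigenvector $x$ locally depend analytically on $A$. Along $A+tB$, one has
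\begin{equation}\label{eq:pert}
\begin{aligned}
\lambda(t)&=\lambda+t\ip{Bx}{x}+t^2\ip{(\lambda-A)^\dagger Bx}{Bx}+O(t^3),\\
x'(0)&=(\lambda-A)^\dagger Bx .
\end{aligned}
\end{equation}
Here $M^\dagger$ is the inverse of $M$ on $\im M$, extended by zero on $\Ker M$.

\subsection{Reduction along an extreme plane}

\begin{Not}\label{not:blocks}
Given an orthogonal splitting $V=U\oplus W$, we write each $B\in\Sym(V)$ as
$$B=\begin{bmatrix}F(B)&X(B)\\ X(B)^*&C(B)\end{bmatrix},\qquad\text{where $X(B):W\to U$.}$$
For a subspace $\calQ$ of $\Sym(V)$, we set
$$\calQ_U:=\{B\in\calQ: X(B)=0\},\qquad \calQ':=C(\calQ_U),\qquad \calX:=X(\calQ),$$
and also $u:=\dim\calX$ and $\epsilon:=\dim(\calQ\cap\Sym(U))$.
\end{Not}

Two applications of the rank theorem give
\begin{equation}\label{eq:count}
\dim\calQ=u+\epsilon+\dim\calQ'.
\end{equation}

\begin{Def}
A plane $U$ is \textbf{$\calQ$-adapted} when $\epsilon=0$.
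\end{Def}

\begin{lemma}\label{lem:red}
Let $A$ be a regular element of an austere space $\calQ$, and take $U=\Pi(A)$. Then:
\begin{enumerate}[(a)]
\item $\tr F(B)=0$ for all $B\in\calQ$; hence $\epsilon\leq 2$ and $\calQ'$ is austere;
\item $u\leq n-2$;
\item the map $\Pi$, defined on the regular elements of $\calQ$, has rank $u$ at $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ and $y$ be unit eigenvectors of $A$ for its extreme eigenvalues $\lambda$ and $-\lambda$. Let $B\in\calQ$, and set $b:=X(B)^*x$ and $c:=X(B)^*y$. The extreme eigenvalues of $A+tB$ add up to zero, and we apply \eqref{eq:pert} to both.

The terms of order $1$ give $\tr F(B)=0$. Since a trace zero operator on a plane is austere, (a) follows. In the terms of order $2$, the contributions $\pm\ip{Bx}{y}^2/(2\lambda)$ cancel, and there remains
$$\ip{(\lambda-C(A))^{-1}b}{b}=\ip{(\lambda+C(A))^{-1}c}{c}.$$
Both operators $\lambda\pm C(A)$ are positive definite, so $b=0$ implies $c=0$. Thus $X\mapsto X^*x$ embeds $\calX$ in $W$, which proves (b).

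Finally, the derivative of $\Pi$ in the direction $B$ is the linear map $U\to W$ that sends $x$ to $(\lambda-C(A))^{-1}b$ and $y$ to $-(\lambda+C(A))^{-1}c$. It vanishes if and only if $X(B)=0$.
\end{proof}

Hence $\dim\calQ'\geq\dim\calQ-(n-2)$ as soon as $u+\epsilon\leq n-2$, and in particular when the extreme plane is adapted.

\subsection{When the reduction costs too much}

The integers $u$ and $\epsilon$ attached to $\Pi(A)$ are semicontinuous functions of $A$. Every nonempty open set of regular elements therefore includes a ball on which both are constant.

\begin{prop}\label{prop:inadapted}
Assume that Theorem \ref{theo:dim} holds in dimension $n-2$. Let $\calQ$ be an austere subspace of $\Sym(V)$, and $\Omega\subseteq\calQ$ be an open ball of regular elements on which $u$ and $\epsilon$ are constant. If $u+\epsilon\geq n-1$, then $\calQ$ is included in a standard space.
\end{prop}

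\begin{proof}
We shrink $\Omega$ whenever convenient. By Lemma \ref{lem:red}, we can assume that $\Pi(\Omega)$ is a $u$-dimensional manifold of planes, and we have
\begin{equation}\label{eq:trace}
\tr(B\,\pi_{\Pi(A)})=0\quad\text{for all $B\in\calQ$ and $A\in\Omega$.}
\end{equation}
We extend the inner product bilinearly to $V\otimes\C$.

Let $(v(A),w(A))$ be an orthonormal basis of $\Pi(A)$ that depends analytically on $A$, and set $z:=v+iw$. We use primes for the values at a second point $A'\in\Omega$. Suppose for a moment that
\begin{equation}\label{eq:iso}
\ip{z}{z'}=0\quad\text{for all $A,A'\in\Omega$.}
\end{equation}
Then the complex span $L$ of the vectors $z(A)$ is totally isotropic, and $L\cap\overline L=\{0\}$. Multiplication by $-i$ on $L$ and by $i$ on $\overline L$ defines a complex structure $J$ on $V':=V\cap(L\oplus\overline L)$, for which $Jv=w$. The $J$-invariant planes are parametrized by the projective space $\mathbb P(L)$, and $\Pi(\Omega)$ consists of such planes. So, under \eqref{eq:iso},
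\begin{equation}\label{eq:ubound}
u\leq\dim V'-2 .
\end{equation}
By Lemma \ref{lem:red}, there are only two cases to consider.

\medskip\noindent\textbf{Case 1: $\epsilon=2$ and $u\geq n-3$.}
Here $\calQ$ contains all the trace zero elements of $\Sym(\Pi(A))$, so $\calQ\otimes\C$ contains $z\otimes z$. Applying \eqref{eq:trace} to this operator and to $A'$ gives $\ip{z}{z'}\ip{z}{\overline{z'}}=0$. The second factor equals $2$ when $A=A'$, so \eqref{eq:iso} holds after shrinking $\Omega$. By \eqref{eq:ubound}, we have $\dim V'=2p$ and $2p-3\leq u\leq 2p-2$.

A quadric of $\mathbb P(L)$ has real dimension at most $2p-4$, so it cannot contain all the lines $\C z(A)$. Hence the operators $z\otimes z$ span the symmetric square $S^2L$. Since $\calK(J)\otimes\C=S^2L\oplus S^2\overline L$, we obtain $\calK(J)\subseteq\calQ$. On the other hand, \eqref{eq:count} gives
$$\dim\calQ\leq(2p-2)+2+(p-1)p=\dim\calK(J).$$
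Therefore $\calQ=\calK(J)$.

\medskip\noindent\textbf{Case 2: $\epsilon=1$ and $u=n-2$.}
The line $\calQ\cap\Sym(\Pi(A))$ depends analytically on $A$. We can thus choose the basis $(v,w)$ so that $v\otimes w+w\otimes v\in\calQ$. Set
$$\alpha:=\ip{v}{v'},\quad\beta:=\ip{v}{w'},\quad\gamma:=\ip{w}{v'},\quad\delta:=\ip{w}{w'}.$$
We apply \eqref{eq:trace} to the above operator and to $A'$, and then we exchange $A$ and $A'$. This gives
$$\alpha\gamma+\beta\delta=0\quad\text{and}\quad\alpha\beta+\gamma\delta=0 .$$
The sum of these equations is $(\alpha+\delta)(\beta+\gamma)=0$. As $\alpha+\delta$ is close to $2$, we find $\gamma=-\beta$, and then $\beta(\alpha-\delta)=0$. By analyticity, one of these last two factors vanishes on all of $\Omega\times\Omega$.

If $\alpha=\delta$ identically, then \eqref{eq:iso} holds. By \eqref{eq:ubound}, we have $V'=V$, and $\Pi(\Omega)$ is open in the manifold of $J$-invariant planes. Hence $\calQ\subseteq\calK(J)$ by \eqref{eq:trace} and Lemma \ref{lem:recog}.

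If $\beta=\gamma=0$ identically, then the span $V_+$ of the vectors $v(A)$ is orthogonal to the span $V_-$ of the vectors $w(A)$. The map $(v,w):\Omega\to\Sph(V_+)\times\Sph(V_-)$ has rank at least $u=n-2$. So $V=V_+\oplus V_-$ and this map is a submersion. Hence $\calQ\subseteq\hB(V_+,V_-)$, again by \eqref{eq:trace} and Lemma \ref{lem:recog}.
\end{proof}

\section{The dual operator space}\label{sec:dual}

We first record a classical fact.

\begin{lemma}\label{lem:rank1}
Let $\calT$ be a vector space of linear maps between two finite-dimensional spaces over $\R$ or $\C$. Assume that $\dim\calT w\leq 1$ for every vector $w$. Then $\dim\calT\leq 1$, or all the elements of $\calT$ map into a common line.
\end{lemma}

\begin{proof}
The evaluation maps $\widehat w$ form a vector space of operators of rank at most $1$. Two rank $1$ operators with distinct kernels and distinct ranges have a sum of rank $2$. So the nonzero maps $\widehat w$ share their range or share their kernel. A shared kernel is zero and has codimension $1$ in $\calT$.
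\end{proof}

Let $A\in\calB(V_+,V_-)$ be regular, with greatest eigenvalue $s$. An associated unit eigenvector reads $(w_++w_-)/\sqrt2$, where $w_\pm\in\Sph(V_\pm)$ and $Aw_\pm=sw_\mp$. We call $(w_+,w_-)$ a \textbf{leading pair} of $A$. It is a basis of $\Pi(A)$.

\begin{prop}\label{prop:open}
Let $\calQ$ be a subspace of $\Sym(V)$ with $\dim\calQ\geq\theta_n$.
\begin{enumerate}[(a)]
\item Assume that $n$ is even and $\calQ\subseteq\calK(J)$. Then the unit eigenvectors of the regular elements of $\calQ$ for their greatest eigenvalue cover a nonempty open subset of $\Sph(V)$.
\item Assume that $\calQ\subseteq\hB(V_+,V_-)$. Then $n_\pm\geq 2$, and the leading pairs of the regular elements of $\calQ\cap\calB(V_+,V_-)$ cover a nonempty open subset of $\Sph(V_+)\times\Sph(V_-)$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a), set $\calS:=\calK(J)$ and $\Sigma:=\Sph(V)$. In case (b), assume that $n_+\leq n_-$, set $\calS:=\calB(V_+,V_-)$, and let $\Sigma$ be the set of all vectors $(w_++w_-)/\sqrt2$ with $w_\pm\in\Sph(V_\pm)$. For $x\in\Sigma$, the space $\calS x$ equals $V$ in case (a) and $(\sigma x)^\bot$ in case (b). So $\dim\calS x=\dim\Sigma+1$ in both cases.

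Set $\calQ_1:=\calQ\cap\calS$, and let $\kappa$ be its codimension in $\calS$. In case (a), we have $\dim\calQ\geq p^2-p+3$, so $\kappa\leq n-3$. In case (b), we have
$$\kappa\leq n_+-2 .$$
Indeed, if $n_+<n_-$ then $\calQ_1=\calQ$ and $\theta_n\geq n_+(n_--1)+2$, whereas if $n_+=n_-$ then $\dim\calQ_1\geq\dim\calQ-1\geq p^2-p+2$. In particular $n_+\geq 2$.

By Corollary \ref{cor:crude}, the space $\calQ_1$ has regular elements. Near such an element $A$, let $x=x(A)\in\Sigma$ be an analytic unit eigenvector for the greatest eigenvalue. Since $x\in\calQ_1x$, formula \eqref{eq:pert} shows that the map $A\mapsto x(A)$ has rank $\dim\calQ_1x-1$. We restrict it to a small open set on which this rank is constant, so that its image $\Sigma_1$ is a submanifold of $\Sigma$.

Assume that $\Sigma_1$ is not open in $\Sigma$. Then
$$N:=\bigl\{(x,\varphi):\ x\in\Sigma_1,\ \varphi\in\calS x\cap(\calQ_1x)^\bot,\ \varphi\neq0\bigr\}$$
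is a nonempty manifold, of dimension
$$(\dim\calQ_1x-1)+(\dim\calS x-\dim\calQ_1x)=\dim\Sigma .$$
To $(x,\varphi)\in N$ we attach the linear form $Z:B\mapsto\ip{Bx}{\varphi}$ on $\calS$. It is nonzero and vanishes on $\calQ_1$, so it ranges in a vector space of dimension $\kappa$. By the constant rank theorem, some fiber of $(x,\varphi)\mapsto Z$ includes a manifold of dimension at least $\dim\Sigma-\kappa$. This number is at least $2$ in case (a), and at least $n_-$ in case (b). Along a fiber, $\varphi$ is determined by $x$, because $\varphi\in\calS x$. It remains to see that $x$ has too little freedom.

In case (a), the form $Z$ determines the product $x\varphi$ in the complex symmetric square of $(V,J)$. By unique factorization, $x$ lies in one of two complex lines. Hence $x$ stays in a union of two circles, a contradiction.

In case (b), write $\varphi=\varphi_++\varphi_-$ with $\varphi_\pm\in V_\pm$. As $\varphi$ is orthogonal to $x$ and to $\sigma x$, we have $\varphi_\pm\perp w_\pm$. The form $Z$ determines the nonzero operator
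$$T:=\varphi_+\otimes w_-+w_+\otimes\varphi_- .$$
If $\rk T=2$, then $w_+$ lies on the unit circle of $\im T$, and $w_-$ is one of the two unit vectors of $\im T^*$ that are orthogonal to $T^*w_+$. If $\rk T=1$, then $\varphi_-=0$ or $\varphi_+=0$. In the first event, $w_-$ is known up to sign and $w_+\perp\im T$. In the second one, $w_+$ is known up to sign and $w_-\perp\im T^*$. So $x$ stays in a finite union of manifolds of dimension at most $\max(1,n_--2)<n_-$, which is again a contradiction.
\end{proof}

\section{Extending a standard structure}\label{sec:ext}

\subsection{Setting}\label{sec:setting}

In this section $\calQ$ is an austere subspace of $\Sym(V)$ with $\dim\calQ\geq\theta_n$. We fix an orthogonal splitting $V=U\oplus W$ with $\dim U\in\{1,2\}$, we use Notation \ref{not:blocks}, and we assume the following:
\begin{enumerate}[(H1)]
\item $\tr F(B)=0$ for all $B\in\calQ$;
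\item $\dim\calQ'\geq\theta_{\dim W}$;
\item $\calQ'\subseteq\calS$, where either $\calS=\calK(J)$ for a complex structure $J$ on the whole of $W$, or $\calS=\hB(W_+,W_-)$ for an orthogonal splitting of $W$.
\end{enumerate}
Conditions (H2) and (H3) force $\dim W\geq 4$. By (H1), the operator $F(B)^2$ is scalar for all $B\in\calQ$.

\begin{lemma}\label{lem:ident}
One has $C(\calQ)\subseteq\calS$. Moreover, let $D\in\calQ_U$, write $F:=F(D)$ and $C:=C(D)$, and let $\Lambda$ be an eigenspace of $C^2$. Then
\begin{equation}\label{eq:key}
\tr(XC\pi_\Lambda X^*)+\tr(FX\pi_\Lambda X^*)=0\quad\text{for all $X\in\calX$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $B\in\calQ$ and $j\geq 0$. The coefficient of $t$ in $\tr\bigl((D+tB)^{2j+1}\bigr)$ gives $\tr(D^{2j}B)=0$. By (H1), this reduces to $\tr(C^{2j}C(B))=0$. In particular $\tr C(B)=0$. As $\pi_\Lambda$ is a polynomial in $C^2$, we also have $\tr(\pi_\Lambda C(B))=0$. This applies to the extreme plane of every regular element of $\calQ'$. Proposition \ref{prop:open} and Lemma \ref{lem:recog} then give $C(B)\in\calS$.

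Next, the coefficient of $t^2$ in $\tr\bigl((D+tB)^{2j+3}\bigr)$ gives
$$\sum_{i+k=2j+1}\tr(D^iBD^kB)=0 .$$
Split $B$ into its block-diagonal part $B_0$ and its off-diagonal part. The mixed terms have trace zero. The terms that involve only $B_0$ add up to zero, because $D+tB_0$ is austere by (H1) and the first part of the proof. With $X:=X(B)$, we are left with
$$\sum_{i+k=2j+1}\tr(F^iXC^kX^*)=0 .$$
Write $F^2=f\id_U$ and $c_j:=\tr(XC^{2j+1}X^*)+\tr(FXC^{2j}X^*)$. The last identity reads $\sum_{l=0}^{j}f^{\,l}c_{j-l}=0$. By induction, all the numbers $c_j$ vanish. Writing $\pi_\Lambda$ as a polynomial in $C^2$ yields \eqref{eq:key}.
\end{proof}

When $\calS=\hB(W_+,W_-)$, we denote by $\mu(B)$ the scalar for which the diagonal blocks of $C(B)$ are $\mu(B)\id_{W_+}$ and $-\mu(B)\id_{W_-}$.

\subsection{Adding a line}

\begin{prop}\label{prop:line}
In the above setting, assume that $n$ is odd and $\dim U=1$. Then $\calQ$ is included in a standard space.
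\end{prop}

\begin{proof}
Let $k\in\Sph(U)$. For $B\in\calQ$, the vector $g=g(B):=Bk$ lies in $W$. Identity \eqref{eq:key} says that $\ip{C\pi_\Lambda g}{g}=0$.

Assume that $\calS=\calK(J)$. By Proposition \ref{prop:open}, we have $\ip{g}{w}^2=\ip{g}{Jw}^2$ for all $w$ in a nonempty open subset of $\Sph(W)$. Hence $g\otimes g=Jg\otimes Jg$, and so $g=0$. Thus $\calQ\subseteq\calK(J)$.

Assume that $\calS=\hB(W_+,W_-)$. By Proposition \ref{prop:open}, we have $\ip{g}{w_+}\ip{g}{w_-}=0$ on a nonempty open set of pairs, so $g\in W_+\cup W_-$. A vector space is never the union of two proper subspaces, so we can assume that $g(\calQ)\subseteq W_+$. Then $0=\tr(B^3)=3\mu(B)\,|g(B)|^2$ for all $B\in\calQ$. The map $g$ is nonzero, since $\dim\calS\leq p^2+1<\theta_n$. Hence $\mu$ vanishes on $\calQ$, and $\calQ\subseteq\calB(W_+,W_-\oplus U)$.
\end{proof}

\subsection{Adding a plane}

\begin{prop}\label{prop:plane}
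In the setting of Section \ref{sec:setting}, assume that $U=\Pi(A)$ for a regular element $A$ of $\calQ$. Then $\calQ$ is included in a standard space.
\end{prop}

The proof takes up the rest of this section. Let $G$ be the set of all $D\in\calQ_U$ such that $F(D)\neq 0$ and $F(D)$ has no eigenvalue in common with $C(D)$. This set is Zariski-open and contains $A$, so it is dense in $\calQ_U$.

\bigskip\noindent\textbf{Case 1: $\calS=\calK(J)$.}

We identify $U$ isometrically with $\C$. Each $X\in\calX$ is then written uniquely as $X=\ell_1+\overline{\ell_2}$, where $\ell_1$ and $\ell_2$ are complex linear forms on $(W,J)$.

Let $D\in\calQ_U$ be such that $C(D)$ is regular, with greatest eigenvalue $\nu$ and associated unit eigenvector $w$. Write $\ip{F(D)\xi}{\xi}=\re(\omega\xi^2)$ with $\omega\in\C$, so that the eigenvalues of $F(D)$ are $\pm|\omega|$. We have $Xw=\ell_1(w)+\overline{\ell_2(w)}$ and $XJw=i\bigl(\ell_1(w)-\overline{\ell_2(w)}\bigr)$. For $\Lambda=\Vect(w,Jw)$, identity \eqref{eq:key} becomes
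\begin{equation}\label{eq:keyK}
\re\Bigl(\ell_1(w)\bigl(\nu\,\ell_2(w)+\omega\,\overline{\ell_2(w)}\bigr)\Bigr)=0 .
\end{equation}

\begin{claim}\label{claim:K}
Either $\ell_1=0$ for all $X\in\calX$, or $\ell_2=0$ for all $X\in\calX$.
\end{claim}

\begin{proof}
Assume first that $u\leq 2$. The space $\{C(D):D\in\calQ_U,\ F(D)=0\}$ has dimension at least $\dim\calQ-u-2\geq\theta_n-4$. This is at least $\theta_{n-2}$ because $n\geq 6$. Applying Proposition \ref{prop:open} to that space, we find that $\re(\ell_1(w)\ell_2(w))=0$ for all $w$ in a nonempty open subset of $\Sph(W)$. So $\ell_1\ell_2=0$ for each $X\in\calX$. The claim follows, since $\calX$ is not the union of two proper subspaces.

Assume now that $u\geq 3$. Call $w$ \emph{good} when it arises as above from some $D\in G$. By Proposition \ref{prop:open} and the density of $G$, the closure of the set of good vectors has nonempty interior in $\Sph(W)$.

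Let $\calL$ be the real vector space of all maps $(\ell_1,\ell_2):W\to\C^2$ that come from $\calX$. If $D\in G$ then $\nu\neq|\omega|$, so the real quadratic form $(\alpha,\beta)\mapsto\re(\alpha(\nu\beta+\omega\overline\beta))$ on $\C^2$ is nondegenerate. By \eqref{eq:keyK}, it vanishes on $\calL w$. Hence $\dim_\R\calL w\leq 2$ for every good $w$. This condition is the vanishing of homogeneous polynomials in $w$, so it holds for all $w\in W$.

Suppose that $L_1,L_2\in\calL$ take $\C$-independent values at some point, and hence on an open ball. On this ball, every $L\in\calL$ satisfies $L(w)=f_1(w)L_1(w)+f_2(w)L_2(w)$ for real-valued functions $f_1$ and $f_2$. These functions are holomorphic by Cramer's rule, so they are constant. Then $u\leq 2$, which is false.

We can therefore apply Lemma \ref{lem:rank1} to the complex span of $\calL$, whose complex dimension is at least $2$. It gives $(c_1,c_2)\neq(0,0)$ such that the elements of $\calL$ read $(c_1\ell,c_2\ell)$, where $\ell$ ranges over a $u$-dimensional real space of complex linear forms. Two of these forms are $\C$-independent, and their ratio is nonreal on a dense open set. So there is a good vector $w$ at which $\ell(w)$ takes every complex value. By \eqref{eq:keyK},
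$$\re(\nu c_1c_2\,\zeta^2)+\re(\omega c_1\overline{c_2})\,|\zeta|^2=0\quad\text{for all $\zeta\in\C$.}$$
This forces $c_1c_2=0$.
\end{proof}

By Claim \ref{claim:K}, one of the two complex structures $J_U$ of the plane $U$ satisfies $XJ=-J_UX$ for all $X\in\calX$. Every trace zero element of $\Sym(U)$ anticommutes with $J_U$, and $C(\calQ)\subseteq\calK(J)$ by Lemma \ref{lem:ident}. Therefore $\calQ\subseteq\calK(J_U\oplus J)$.

\bigskip\noindent\textbf{Case 2: $\calS=\hB(W_+,W_-)$.}

Set $m_\pm:=\dim W_\pm$ and $m:=\max(m_+,m_-)$. By Proposition \ref{prop:open}, we have $m_\pm\geq 2$. If $m_+\neq m_-$, then $\dim\calQ\geq\theta_n\geq m_+m_-+m+2$ and $\dim\calS=m_+m_-$. If $m_+=m_-$, then $\dim\calQ\geq m^2+m+3$ and $\dim\calS=m^2+1$. In both cases \eqref{eq:count} gives
\begin{equation}\label{eq:ularge}
u+\epsilon\geq m+2 .
\end{equation}

Let $D\in\calQ_U$ be such that the $\calB(W_+,W_-)$-component of $C(D)$ is regular, with greatest eigenvalue $s>0$ and leading pair $(w_+,w_-)$. Write $F:=F(D)$ and $\mu:=\mu(D)$. The plane $\Lambda=\Vect(w_+,w_-)$ is an eigenspace of $C(D)^2$, on which $C(D)$ has the matrix $\left[\begin{smallmatrix}\mu&s\\ s&-\mu\end{smallmatrix}\right]$. With $\xi:=Xw_+$ and $\eta:=Xw_-$, identity \eqref{eq:key} becomes
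\begin{equation}\label{eq:keyB}
\ip{(F+\mu)\xi}{\xi}+2s\ip{\xi}{\eta}+\ip{(F-\mu)\eta}{\eta}=0 .
\end{equation}
Call $(w_+,w_-)$ \emph{good} when it arises in this way from some $D\in G$. As before, the closure of the set of good pairs has nonempty interior in $\Sph(W_+)\times\Sph(W_-)$.

\begin{claim}\label{claim:B}
One has $u>m$, and there are unit vectors $e_+,e_-\in U$ such that $X(W_\pm)\subseteq\R e_\pm$ for all $X\in\calX$.
\end{claim}

\begin{proof}
Assume first that $\epsilon\geq1$, and let $R$ be a nonzero element of $\calQ\cap\Sym(U)$. Comparing \eqref{eq:keyB} for $D$ and for $D+R$ gives $\ip{R\xi}{\xi}+\ip{R\eta}{\eta}=0$, on a nonempty open set of pairs $(w_+,w_-)$. Hence, for each $X\in\calX$, the form $w\mapsto\ip{RXw}{Xw}$ is a multiple of the squared norm on $W_+$. It cannot be definite, because $R$ is indefinite on the plane $U$ and $m_+\geq2$. So it is zero, and $X(W_+)$ lies in one of the two isotropic lines of $R$. The same line serves for all $X$, since $\calX$ is not the union of two proper subspaces. The same argument applies to $W_-$.

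If $\epsilon=2$, this holds for every nonzero $R\in\Sym(U)$ with trace zero. Then $\calX=\{0\}$, contradicting \eqref{eq:ularge}. So $\epsilon=1$, and \eqref{eq:ularge} gives $u>m$.

Assume now that $\epsilon=0$, so that $u\geq m+2$. The left-hand side of \eqref{eq:keyB} is a quadratic form on $U\times U$. Its eigenvalues are the sums of an eigenvalue of $F$ and of one of $\pm\sqrt{\mu^2+s^2}$, so it is nondegenerate when $D\in G$. Hence the evaluation map
$$X\in\calX\longmapsto(Xw_+,Xw_-)$$
has rank at most $2$ for all good pairs, and therefore for all $(w_+,w_-)\in W_+\times W_-$.

Let $\calX_0$ be the space of elements of $\calX$ that vanish on $W_-$. For a good pair, \eqref{eq:keyB} shows that $\calX_0w_+$ is totally isotropic for the nonzero operator $F+\mu$. So $\dim\calX_0w_+\leq1$, and this extends to all $w_+\in W_+$. Lemma \ref{lem:rank1} gives $\dim\calX_0\leq m_+$.

Suppose that $\dim\calX w_+=2$ for some $w_+\in W_+$, and hence for all $w_+$ in a dense open subset of $W_+$. For such a vector, the rank bound shows that $Xw_+=0$ implies $Xw_-=0$ for all $w_-\in W_-$. The kernel of $X\mapsto Xw_+$, which has dimension $u-2\geq m_+$, is then included in $\calX_0$, and hence equal to it. So $\calX_0$ vanishes on a dense subset of $W_+$, and $\calX_0=\{0\}$. This contradicts $u-2\geq m_+$.

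Thus $\dim\calX w_+\leq1$ for all $w_+\in W_+$, and likewise $\dim\calX w_-\leq1$ for all $w_-\in W_-$. By Lemma \ref{lem:rank1}, the space of restrictions of the elements of $\calX$ to $W_\pm$ has dimension at most $m_\pm$. Since $u\geq m+2$, both spaces of restrictions have dimension at least $2$. Lemma \ref{lem:rank1} then provides $e_+$ and $e_-$.
\end{proof}

Each $X\in\calX$ now reads $X=e_+\otimes f_++e_-\otimes f_-$ with $f_\pm\in W_\pm$. Since $u>m$, there is an element of $\calX$ for which $f_-=0$ and $f_+\neq0$, and there is one for which $f_+=0$ and $f_-\neq0$. Choose a good pair $(w_+,w_-)$ such that $w_+$ is not orthogonal to the first of these two nonzero vectors and $w_-$ is not orthogonal to the second. Polarizing \eqref{eq:keyB} at these two elements of $\calX$ gives $\ip{e_+}{e_-}=0$.

For $B\in\calQ$, set $\tau(B):=\ip{F(B)e_+}{e_+}+\mu(B)$. As $F(B)$ and $C(B)$ are austere, we have, with $X=X(B)$,
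$$0=\tr(B^3)=3\tr(F(B)XX^*)+3\tr(C(B)X^*X)=3\,\tau(B)\bigl(|f_+|^2-|f_-|^2\bigr).$$
The last factor is a nonzero polynomial on $\calQ$, so $\tau$ vanishes on $\calQ$. It follows that the compression of $B$ to $V_+:=W_+\oplus\R e_-$ is the scalar $\mu(B)$, and that its compression to $V_-:=W_-\oplus\R e_+$ is the scalar $-\mu(B)$. Hence $\calQ\subseteq\hB(V_+,V_-)$, and Proposition \ref{prop:plane} is proved.

\section{Completing the proofs}\label{sec:end}

\subsection{The kernel in odd dimension}

When $n$ is odd, every austere operator is singular. The first statement below is a form of the Flanders--Atkinson lemma.

\begin{lemma}\label{lem:kernel}
Let $n=2p+1$. Let $A$ have maximal rank in an austere space $\calQ$, and let $k\in\Sph(\Ker A)$. Then $\ip{Bk}{k}=0$ for all $B\in\calQ$, and $\dim\calQ k\leq p$.

If $\dim\calQ k=p$, then $\Ker A=\R k$, and there is a $p$-dimensional subspace of $k^\bot$ that is totally isotropic for every $D\in\calQ$ such that $Dk=0$.
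\end{lemma}

\begin{proof}
Use the splitting $V=\im A\oplus\Ker A$, with respective indices $1$ and $0$. For $B\in\calQ$ and small $t$, we have $\rk(A+tB)\leq\rk A$. So the Schur complement
$$tB_{00}-t^2B_{01}(A_{11}+tB_{11})^{-1}B_{10}$$
vanishes. Hence $B_{00}=0$ and $B_{01}A_{11}^{-1}B_{10}=0$. Thus $\calQ k$ is a subspace of $\im A$ that is totally isotropic for the nondegenerate form defined by $A_{11}^{-1}$. It follows that $\dim\calQ k\leq\frac12\rk A\leq p$.

Assume that $\dim\calQ k=p$, so that $\Ker A=\R k$. Let $D\in\calQ$ satisfy $Dk=0$. For small $t$, the operator $A+tD$ also has kernel $\R k$, and hence $\ip{(A+tD)^\dagger Bk}{Bk}=0$ for all $B\in\calQ$. Differentiating at $t=0$ gives $\ip{DA^\dagger Bk}{A^\dagger Bk}=0$. The space $A^\dagger(\calQ k)$ has the required properties.
\end{proof}

\subsection{Proof of Theorems \ref{theo:dim} and \ref{theo:main}}

We prove both theorems together by induction on $n$. They are obvious for $n\leq2$, so let $n\geq3$. Since $p(p+1)+1\geq\theta_n$, Theorem \ref{theo:dim} in dimension $n$ follows from Theorem \ref{theo:main} in the same dimension. Let then $\calQ$ be an austere subspace of $\Sym(V)$ with $\dim\calQ\geq\theta_n$.

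Assume first that $n$ is odd and that $\dim\calQ k\leq p-1$ for some unit vector $k$ in the kernel of an element of maximal rank. Take $U=\R k$. Then (H1) holds by Lemma \ref{lem:kernel}. The space $\calQ'$ is austere, and
$$\dim\calQ'\geq p^2+2-(p-1)\geq\theta_{2p}.$$
So (H2) holds, and (H3) holds by induction. Proposition \ref{prop:line} gives the conclusion. From now on, when $n$ is odd, we can thus assume that $\dim\calQ k=p$ for all such vectors $k$.

By Corollary \ref{cor:crude}, there is an open ball $\Omega\subseteq\calQ$ of regular elements of maximal rank on which $u$ and $\epsilon$ are constant. If $u+\epsilon\geq n-1$, then Proposition \ref{prop:inadapted} gives the conclusion. Otherwise, take $A\in\Omega$ and $U=\Pi(A)$. By \eqref{eq:count},
$$\dim\calQ'\geq\theta_n-(n-2)=\theta_{n-2}.$$
By Lemma \ref{lem:red} and the induction hypothesis, $\calQ'$ is included in a standard subspace $\calS$ of $\Sym(W)$. Proposition \ref{prop:plane} gives the conclusion, unless $n$ is odd and $\calS=\calK(J)$ for a complex structure $J$ on a hyperplane $W'$ of $W$.

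We show that this last situation cannot occur. Set $q:=p-1$. Then
$$q^2+2\leq\dim\calQ'\leq q^2+q,$$
so $q\geq2$. Let $k$ be a unit vector of $W$ orthogonal to $W'$. Every element of $\calQ_U$ vanishes at $k$, and this includes $A$. Lemma \ref{lem:kernel} provides a $p$-dimensional subspace $T$ of $k^\bot=U\oplus W'$ that is totally isotropic for all the elements of $\calQ_U$. The space $T_0:=T\cap W'$ has dimension at least $q-1\geq1$, and it is totally isotropic for all the elements of $\calQ'$.

Fix $v\in T_0\smallsetminus\{0\}$. The evaluation map $\widehat v:\calK(J)\to W'$ is surjective, and it sends $\calQ'$ into $T_0^\bot$. Therefore
$$\dim\calQ'\leq q^2+q-(q-1)=q^2+1,$$
a contradiction. This completes the induction. \qed

\subsection{Maximal spaces and the threshold}

\begin{lemma}\label{lem:nested}
Let $W_+$ and $W_-$ be orthogonal subspaces of $V$, each of dimension at least $2$. Let $\calS$ be a standard subspace of $\Sym(V)$ that includes $\calB(W_+,W_-)$. Then $\calS=\hB(V_+,V_-)$ for a splitting whose involution $\sigma$ is scalar on $W_+$ and on $W_-$.
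\end{lemma}

\begin{proof}
For unit vectors $w_\pm\in W_\pm$, the square of $w_+\otimes w_-+w_-\otimes w_+$ is the projection onto $\Vect(w_+,w_-)$. The squares of the elements of $\calK(J)$ commute with $J$ (extended by zero), and those of the elements of $\hB(V_+,V_-)$ commute with $\sigma$. So $J$ or $\sigma$ preserves all these planes. By taking intersections, we see that it preserves every line of $W_+$ and every line of $W_-$. In the first case these lines lie in $V'$, where $J$ preserves no line. In the second case we obtain the statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
For $n\geq4$, the listed spaces are exactly the standard spaces of dimension at least $\theta_n$. By Theorem \ref{theo:main}, every maximal austere space of dimension at least $\theta_n$ is one of them. Conversely, $\calK(J)$ is maximal by Theorem \ref{theo:dim}. An austere space that includes a listed space $\hB(V_+,V_-)$ lies in a standard space, and the latter equals $\hB(V_+,V_-)$ by Lemma \ref{lem:nested}. The second statement follows by comparing dimensions.
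\end{proof}

\begin{Rem}\label{rem:sharp}
Assume that $\dim W_+=\dim W_-\geq2$ and $W_+\oplus W_-\neq V$. Then no standard subspace of $\Sym(V)$ includes $\hB(W_+,W_-)$. Indeed, by Lemma \ref{lem:nested}, such a space would be some $\hB(V_+,V_-)$, with $\sigma$ commuting with $\pi_{W_+}-\pi_{W_-}$. But the only elements of $\hB(V_+,V_-)$ that commute with $\sigma$ are multiples of $\sigma$, whereas $\pi_{W_+}-\pi_{W_-}$ is nonzero and singular.

For $n=2p+1\geq5$, take $\dim W_\pm=p$. We obtain an austere space of dimension $p^2+1=\theta_n-1$, so the threshold in Theorem \ref{theo:main} is optimal.

For $n=2p\geq6$, take $\dim W_\pm=p-1$ and add the trace zero operators on the remaining plane. We obtain an austere space of dimension $(p-1)^2+3$ that lies in no standard space. The optimal threshold is therefore between $(p-1)^2+4$ and $p^2-p+3$. We leave its exact value open.
\end{Rem}

\appendix

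\section{Appendix. Austere submanifolds}

We prove Theorem \ref{theo:geom}. The dimension of a first normal space equals that of the space of shape operators at the same point, so the bound follows from Theorem \ref{theo:dim}. The graph of $z\in\C^p\mapsto(z_iz_j)_{i\leq j}$ is a complex submanifold, hence an austere one. Its first normal spaces are its full normal spaces, of real dimension $p(p+1)$. For odd $n$, take the product of this graph with a line.

Assume now that $n=2p\geq4$ and that equality holds everywhere; for $n=4$, compare \cite{II}. By Corollary \ref{cor:max}, the shape operators at each point form a space $\calK(J)$. This space determines $J$ up to sign, so $J$ can locally be chosen smooth.

Split the complexified tangent bundle as $L\oplus\overline L$, the sum of the eigenbundles of $J$, and denote the components of a vector $v$ by $v'$ and $v''$. The complexified second fundamental form $h$ vanishes on $L\times\overline L$, and it is injective on $S^2L\oplus S^2\overline L$. For local sections $X,Y$ of $L$ and $Z$ of $\overline L$,
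$$(\nabla_Xh)(Y,Z)=-h\bigl((\nabla_XY)'',Z\bigr)-h\bigl(Y,(\nabla_XZ)'\bigr).$$
By the Codazzi equation, this is symmetric in $X$ and $Y$. The injectivity of $h$ then gives
$$(\nabla_XY)''=(\nabla_YX)''\qquad\text{and}\qquad Y\cdot(\nabla_XZ)'=X\cdot(\nabla_YZ)'\ \text{ in $S^2L$.}$$

Since $L$ is totally isotropic, the tensor $\ip{\nabla_XY}{Y_1}$ on $L$ is skew-symmetric in $(Y,Y_1)$. By the first identity it is symmetric in $(X,Y)$, so it vanishes. Hence $(\nabla_XY)''=0$.

Since $p\geq2$, the second identity gives $(\nabla_XZ)'=\rho(Z)X$ for a linear form $\rho$ on $\overline L$. Then $\rho(Z)\ip{X}{Z}=\ip{\nabla_XZ}{Z}=0$ for all $X$ and $Z$, so $\rho=0$.

Thus $L$ and $\overline L$ are parallel in the directions of $L$. By conjugation, they are also parallel in the directions of $\overline L$. Therefore $J$ is parallel, and the metric is locally K\"ahler. \qed

\end{document}
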